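# Hyperbolizing Mom structures beyond Mom-4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabai, Meyerhoff and Milley proved that, for $n\le 4$, a full internal Mom-$n$ structure on a hyperbolic 3-manifold can be replaced by a hyperbolic full internal Mom-$k$ structure with $k\le n$. We prove that the replacement is possible for every $n$ with $k\le\max\{n,2n-6\}$. In particular, their theorem holds unchanged for $n=5$ and $n=6$. Under a homotopical condition on the base torus we obtain $k\le n$ for all $n$, without assuming fullness. We also show that a hyperbolic manifold with at least two cusps and $t$ ideal tetrahedra is itself a Mom-$k$ with $k\le t-1$.

## 1. Introduction

All 3-manifolds are compact, connected and orientable. A manifold is *hyperbolic* if its interior has a complete hyperbolic metric of finite volume.

We use the terminology of [GMM]. A *Mom-$n$ structure* $(M,T,\Delta)$ builds a manifold $M$ with toral boundary from a collar $T\times I$ of a boundary torus. One attaches $n$ 1-handles of valence at least 2 and $n$ 2-handles of valence 3. The structure is *full* if the handles cut $T\times 1$ into discs. A *general based* Mom-$n$ structure is defined in the same way, with $T$ replaced by a union of boundary tori and essential annuli in boundary tori.

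An embedding of $M$ in a hyperbolic manifold $N$ is *non-elementary* if $\pi_1M$ has non-abelian image. The Mom structure is then *internal* on $N$ if the complement of $M$ consists of solid tori and boundary collars.

Call $M$ a *parent* of $N$ if $N$ is obtained by Dehn filling some, possibly none, of the boundary tori of $M$. An internal Mom structure on $N$ is the same thing as a Mom structure on a parent. Put
$$\mu(N)=\min\{k:\text{ some hyperbolic parent of $N$ has a full Mom-$k$ structure}\}.$$
By Lemma 2.3 below, this is the Mom number of [GMM2]. If $H$ is a hyperbolic parent of $N$, then $\mu(N)\le\mu(H)$.

### Previous results

The main structural theorem of [GMM] is the following.

**Theorem 1.1** ([GMM, Theorem 4.1]). *Suppose that the hyperbolic manifold $N$ has a full internal Mom-$n$ structure.*

*(a) If $n\le4$, then $\mu(N)\le n$.*

*(b) For any $n$, either $N$ has a hyperbolic internal Mom-$k$ structure with $k\le n$, or some hyperbolic manifold non-elementarily embedded in $N$ has a general based Mom-$k$ structure with $k\le n-2$.*

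The second alternative in (b) does not give a Mom structure, because the base may be disconnected or contain annuli. In [GMM] this is repaired only for $k=2$, which is the reason for the restriction $n\le4$.

The hyperbolic Mom-$n$ manifolds were enumerated in [GMM] for $n\le3$, and Haraway [H] proved the conjectured list for $n=4$. Pervova [P] related generalized Mom structures to ideal triangulations, without requiring the Mom manifold to be hyperbolic. I know of no earlier extension of Theorem 1.1(a) to any $n\ge5$.

### New results

**Theorem A.** *If a hyperbolic manifold $N$ has a full internal Mom-$n$ structure, then it has a full internal Mom-$k$ structure $(M',T',\Delta')$ with $M'$ hyperbolic and*
$$k\le\max\{n,\;2n-6\}.$$
*In particular, $k\le n$ whenever $n\le6$.*

I do not know whether $k\le n$ can always be achieved for $n\ge7$. It can under the following hypothesis.

For a boundary torus $S$ of a parent $M$ of $N$, let $E_S$ be the image of $\pi_1S$ in $\pi_1N$. Call a boundary torus $T$ *isolated* if $\partial M\neq T$ and, for every other boundary torus $S$, no conjugate of $E_S$ commutes elementwise with $E_T$. For example, if $\partial M\ne T$, this holds when $T$ is a cusp of $N$ and the cores of all the filling solid tori represent loxodromic elements.

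**Theorem B.** *For every $n$, if $N$ has an internal Mom-$n$ structure, full or not, whose base torus is isolated, then $\mu(N)\le n$.*

For a cusped hyperbolic manifold $H$, let $c(H)$ be the least number of tetrahedra in a topological ideal triangulation.

**Theorem C.** *(i) If $H$ has at least two cusps, then for each boundary torus $T$, the manifold $H$ itself has a full Mom-$k$ structure based on $T$ with $k\le c(H)-1$.*

*(ii) If $H$ has one cusp, then $\mu(H)\le c(H)+1$.*

The bound in (i) is attained by the census manifold m202, which has four tetrahedra and is not a Mom-2 [GMM, Theorem 5.1].

Theorem A follows from Theorem 1.1(b) and the following conversion theorem, whose proof uses the methods behind Theorems B and C.

**Theorem D.** *If a hyperbolic manifold $H$ has a general based Mom-$n$ structure, then $\mu(H)\le\max\{n+2,\;2n-2\}$.*

### Results used without proof

We use the JSJ decomposition, Thurston's hyperbolization theorem, and Haken's normalization of incompressible surfaces. A hyperbolic manifold is irreducible, has incompressible boundary, and contains no properly embedded Möbius band. Each properly embedded annulus in it is boundary parallel or has both boundary curves trivial in the boundary. We also use the following.

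* **(F1)** [GMM, Lemma 1.4, Proposition 1.5, Lemma 1.10]. A torus in the interior of a hyperbolic manifold $N$ bounds a solid torus, a boundary collar, or a knot exterior contained in a ball. We call this its *small side*; it has abelian image in $\pi_1N$. A non-elementary submanifold of $N$ with toral boundary is a parent of $N$.
* **(F2)** If a cusped hyperbolic manifold $H$ has an almost simple spine with $t$ true vertices, then $c(H)\le t$ [M, Theorem 2.2.4]. A minimal ideal triangulation of $H$ has no edge of degree one [B, §3].
* **(F3)** [A]. A proper $\pi_1$-injective map of a pair of pants into a cusped hyperbolic manifold is homotopic to an embedding, unless the manifold is the Whitehead link exterior or a Dehn filling of one of its cusps.
* **(F4)** [CS, Proposition 2.3.1]. If $\pi_1M$ acts on a tree without inversions and without a global fixed point, then $M$ contains an essential surface whose fundamental group fixes an edge.

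## 2. Handle structures

Let $\partial M$ be a union of tori. A *base* is a disjoint union $B\subset\partial M$, possibly empty, of boundary tori and essential annuli in boundary tori. The closure $B^*$ of $\partial M\setminus B$ is again a base.

A *handle structure* $\Delta$ on $(M,B)$ builds $M$ from $B\times I$, where $B=B\times0$, by attaching handles of indices $0,1,2,3$ on the side $B\times1$. Turning it upside down gives the dual structure $\Delta^*$ on $(M,B^*)$.

Let $\Sigma$ be the level surface between the 1-handles and the 2-handles. It carries the belt circles $\alpha$ of the 1-handles and the attaching circles $\beta$ of the 2-handles. The *incidence graph* $J(\Delta)$ has a vertex for each of these handles and an edge for each point of $\alpha\cap\beta$. The *valence* $v$ of a handle is its degree in $J(\Delta)$.

The components of $\Sigma\setminus(\alpha\cup\beta)$ are the *lakes*. They are the same for $\Delta$ and $\Delta^*$. The feet of the 1-handles are the *islands*, and the arcs of $\beta$ between islands are the *bridges*.

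Following Matveev and [GMM], define
$$\rho(\Delta)=\sum_{\text{1-handles}}\max(v-2,0),\qquad \rho(M,B)=\min_\Delta\rho(\Delta).$$
A Mom-$n$ structure has $\rho=n$. We use three standard moves, none of which increases $\rho$.

1. If $B\ne\emptyset$, all 0-handles can be cancelled against 1-handles. If $B=\emptyset$, all but one can. Dually, if $B^*\neq\emptyset$, all 3-handles can be cancelled against 2-handles. The cancelled 1- and 2-handles are simply deleted from $J$.
2. A handle of valence 1 cancels its neighbour. This deletes both vertices from $J$.
3. A 2-handle of valence $v$ can be split along a diagonal into two 2-handles whose valences sum to $v+2$, by inserting a 1-handle of valence 2. This does not change the topology of the lakes. Dually, one can split a 1-handle along a diagonal.

Call $\Delta$ *reduced* if it has no 0- or 3-handles and all valences are at least 2. In that case the numbers of 1- and 2-handles are equal, because $\chi(M)=\chi(B)=0$. If this number is $g$, then
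$$\rho(\Delta)=|\alpha\cap\beta|-2g=-\chi(J(\Delta))=\rho(\Delta^*).\tag{1}$$

**Lemma 2.1.** *Let $M$ be irreducible with incompressible boundary, and let $B,B^*\ne\emptyset$. A structure on $(M,B)$ without 0- or 3-handles has no handle of valence 0. Consequently, moves 1 and 2 turn any structure into a reduced one, and*
$$\rho(M,B)=\rho(M,B^*).$$

*Proof.* The cocore of a 1-handle of valence 0 is a properly embedded disc, so it cuts off a ball. Each side of the disc contains a foot of the handle, and hence a component of $B$. This is impossible, since every component of $B$ contains a loop that is essential in $M$.

The argument for 2-handles is dual. The last assertion follows from (1). ∎

The next two lemmas are versions of the clean-up arguments in [GMM, §4].

**Lemma 2.2.** *Let $H$ be hyperbolic, let $B,B^*\ne\emptyset$, and let $\Delta$ be reduced. By discarding handles, without changing the valences of the others, one obtains a reduced structure on $H$ in which each lake is a disc or a collar of one component of $\partial\Sigma$. The base may change, but it and its complement remain nonempty. A base consisting of tori does not change.*

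*Proof.* Each component of $B$ carries an island, since otherwise $H$ would be a product. So if the conclusion fails, some lake contains a simple closed curve $\lambda$ which, within that lake, neither bounds a disc nor is parallel to $\partial\Sigma$.

Suppose $\lambda$ bounds a disc in $B\times1$. This disc contains an island. Pushing its interior into $B\times I$ gives a properly embedded disc that misses all handles. It cuts off a ball, which contains no component of $B$ and therefore lies on the side of the island. Discard this ball.

Otherwise $\lambda\times I$ is an incompressible annulus from $B$ to $B^*$ that misses all handles. It is boundary parallel, so $\lambda$ lies in an annular component of $B$. Discard the solid torus of parallelism, together with the part of $B$ in it. By the choice of $\lambda$, this solid torus contains a handle.

In both cases the remaining manifold is homeomorphic to $H$ and has fewer handles. Repeat. ∎

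**Lemma 2.3.** *Let $H$ be hyperbolic with at least two boundary tori, one of which is $T$. Then $H$ has a full Mom-$k$ structure based on $T$ with $k=\rho(H,T)$.*

*Proof.* Among structures realizing $\rho(H,T)$, choose one with the fewest handles. By Lemmas 2.1 and 2.2, it is reduced and its lakes are discs.

Suppose a 2-handle $\sigma$ has valence 2. If it runs over two distinct 1-handles, of valences $v$ and $v'$, cancel it against one of them. The other then has valence $v+v'-2$. This preserves $\rho$ and lowers the number of handles, a contradiction.

So $\sigma$ runs twice over one 1-handle. Its core extends across that 1-handle, and vertically through $T\times I$, to an annulus or Möbius band $R$ with $\partial R\subset T$. The cocore of $\sigma$ is an arc with both ends on $\partial H\setminus T$, and it meets $R$ exactly once. But $R$ must be an annulus, and it is either parallel into $T$ or capped off by discs in $T$ to a null-homotopic singular sphere. In both cases it meets the arc an even number of times, a contradiction.

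Thus all 2-handles have valence at least 3. Split them into handles of valence 3 by move 3. This preserves $\rho$ and fullness, and by (1) the number of 1-handles is now $\rho$. ∎

## 3. Isolated base tori

We need the cutting lemma of Haken and Matveev; compare [GMM, Lemmas 2.3 and 2.5].

**Lemma 3.1.** *Let $M$ be irreducible with incompressible boundary, and let $B$ be a nonempty proper union of boundary tori. Let $F$ be a separating incompressible torus, one of whose sides $M_1$ contains $B$. If no essential loop in $B$ is homotopic in $M$ into $F$, then $\rho(M_1,B)\le\rho(M,B)$.*

*Proof.* Make $F$ normal with respect to a reduced structure realizing $\rho(M,B)$. The components of $F\cap(B\times I)$ are $\pi_1$-injective in $B\times I$, so by hypothesis they are discs. They cut $B\times I$ into a collar of $B$ and some balls, which we regard as 0-handles.

Each 2-handle is cut into parallel copies. Each 1-handle, of valence $v$, is cut along chords into 1-handles of valences $v_i\ge2$. Every chord adds one piece and adds 2 to the total valence, so $\sum(v_i-2)=v-2$. The pieces lying in $M_1$ give the required structure. ∎

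Cutting along a torus that separates the base from the hyperbolic piece may destroy the base. We avoid this by dualizing before making that cut. The following proposition implies Theorem B.

**Proposition 3.2.** *If $M$ is a parent of the hyperbolic manifold $N$ and $T\subset\partial M$ is isolated, then $\mu(N)\le\rho(M,T)$.*

*Proof.* Isolation implies that all the groups $E_S$, including $E_T$, are nontrivial. So no ball in $N$ contains a boundary torus of $M$. Hence $M$ is irreducible. It is not a solid torus, so its boundary is incompressible.

By (F1), all JSJ tori of $M$ separate. Orient each edge of the JSJ tree away from the small side, and let $H$ be a piece that is a sink. Each complementary region of $H$ in $N$ is a solid torus or a collar, or has trivial image in $\pi_1N$. Therefore $\pi_1H\to\pi_1N$ is onto, and $H$ is a parent of $N$ by (F1). A Seifert manifold has no hyperbolic filling, so $H$ is hyperbolic.

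Push $\partial H$ into the interior of $M$. Each boundary torus $F_j$ of $H$ then cuts off a submanifold $Q_j$ of $M$, possibly a collar. Say $T\subset Q_0$. Since $Q_0$ has abelian image in $\pi_1N$, isolation shows that it contains no other boundary torus of $M$. In particular, $B=\partial H\setminus F_0$ is nonempty.

For $i\ne j$, no essential loop in $Q_i$ is homotopic in $M$ into $Q_j$. Otherwise a nontrivial element would fix a $Q_i$-vertex and a $Q_j$-vertex of the Bass–Serre tree, and hence two distinct edges at an $H$-vertex. But distinct maximal parabolic subgroups of $\pi_1H$ intersect trivially.

We may therefore apply Lemma 3.1 with base $T$ to cut off each $Q_j$ with $j\neq0$. This leaves $M'=H\cup Q_0$. We may also apply it to $M'$ with base $B$ to cut off $Q_0$. Using Lemma 2.1 twice,
$$\rho(H,F_0)=\rho(H,B)\le\rho(M',B)=\rho(M',T)\le\rho(M,T).$$
Lemma 2.3 finishes the proof. ∎

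## 4. Manifolds with several cusps

Let $H$ be hyperbolic with at least two boundary tori, one of which is $T$. Fix an ideal triangulation with $t$ tetrahedra. Colour the ideal vertex $T$ red and the other ideal vertices blue. A simplex is red, or blue, if all its vertices are. A tetrahedron has *type $j$* if it has $j$ red vertices. Let $t_j$ be the number of tetrahedra of type $j$.

In each tetrahedron of type 1, 2 or 3, take the normal disc separating the colours. These discs form a closed surface $F$, which splits $H$ into a red side $H_r$ and a blue side $H_b$. Each side is obtained from a collar of its boundary tori by attaching a $j$-handle for each $j$-simplex of its colour, $j=1,2,3$. Every component of either side contains a boundary torus. Since $H$ is irreducible, $F$ has no sphere component, and so $\chi(F)\le0$.

Turn the handles of $H_b$ upside down. Their attaching regions on $F$ lie in tetrahedra of types 1 and 2. They therefore miss the red 2- and 3-handles, and we may reorder the handles by index. This gives the following structure on $(H,T)$.

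| Index | Handles |
|---|---|
| 0 | blue tetrahedra |
| 1 | blue triangles and red edges |
| 2 | red triangles and blue edges |
| 3 | red tetrahedra |

Each red or blue triangle is incident to its three edges. Each tetrahedron of type 2 gives one incidence between its red edge and its blue edge. There are no other incidences between 1- and 2-handles.

Form a graph whose vertices are the red tetrahedra, together with one vertex $*$ representing all other tetrahedra, and whose edges are the red triangles. Choose a spanning tree and cancel its triangles against the red tetrahedra. Do the same for blue. The numbers of remaining red and blue triangles are
$$a=\frac{4t_4+t_3}{2}-t_4=t_4+\frac{t_3}{2},\qquad b=t_0+\frac{t_1}{2}.$$
Each remaining triangle has valence 3. If there are no red edges, the 1-handles are just the $b$ blue triangles. Thus
$$\rho(H,T)\le t-\frac{t_1}{2}\qquad\text{if }t_2=t_3=t_4=0.\tag{2}$$

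In general, let $J$ be the incidence graph after these cancellations, and let $e_r,e_b$ be the numbers of red and blue edges. We have
$$a-e_r=\chi(H_r)=\tfrac12\chi(F)=\chi(H_b)=b-e_b.$$
It follows that
$$-\chi(J)=(3a+3b+t_2)-(a+b+e_r+e_b)=t-\frac{t_1+t_3}{2}+\chi(F).\tag{3}$$

**Proof of Theorem C(i).** Take a minimal triangulation.

*Step 1: $-\chi(J)\le t-1$.* The numbers $t_1$ and $t_3$ are even, so this follows from (3) unless $t_1=t_3=0$. In that case, no two tetrahedra of different types share a face. Since both colours occur, all tetrahedra have type 2. Then $a=0$ and $\chi(F)=-2e_r\le-2$, and (3) again gives the claim.

*Step 2: every leaf of $J$ is adjacent to a triangle.* A leaf is an edge $e$ of the triangulation. We treat the case in which $e$ is red; the blue case is symmetric. Suppose its unique incidence comes from a tetrahedron of type 2.

Go around $e$ and record the colour of the third vertex of each face. If all these vertices are blue, every tetrahedron around $e$ contributes an incidence. Then $e$ has degree one, contrary to (F2).

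So there is a maximal run of red faces around $e$. In the graph used for cancellation, this run is a nonempty path from $*$ to $*$ without backtracking. Such a path cannot lie in the spanning tree. Hence $e$ is also incident to an uncancelled red triangle, a contradiction.

*Step 3: no component of $J$ is a tree.* Lemma 2.1 excludes isolated vertices. Any other finite tree has more leaves than trivalent vertices. By Step 2, two leaves would then be adjacent to the same triangle. Cancelling one of them against that triangle leaves the other with valence 0, contrary to Lemma 2.1.

Now apply move 2 until the structure is reduced. The resulting incidence graph $J_0$ is a subgraph of $J$. For each component $K$ of $J$ we have
$$-\chi(J_0\cap K)\le b_1(K)-1=-\chi(K).$$
When $J_0\cap K$ is empty, this uses Step 3. By (1) and Step 1,
$$\rho(H,T)\le-\chi(J_0)\le-\chi(J)\le t-1.$$
Apply Lemma 2.3. ∎

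## 5. Manifolds with one cusp

A manifold with one cusp has no Mom structure of its own, so we must drill a curve. We show that a suitable curve can be found without increasing $\rho$.

**Proposition 5.1.** *If $H$ is hyperbolic with one cusp, then $\mu(H)\le\max\{2,\rho(H,\emptyset)\}$.*

*Proof.* The Whitehead link exterior is a hyperbolic Mom-2 [GMM, Theorem 5.1]. We may therefore assume that $H$ is not one of its fillings.

Take a structure realizing $\rho(H,\emptyset)$ with one 0-handle and no 3-handles. By move 3, assume that all 2-handles have valence at most 3. We obtain a presentation of
$$\Gamma=\pi_1H\subset\mathrm{PSL}_2(\mathbb C)$$
whose generators are the 1-handles and whose relators have length at most 3.

**Claim.** *Some generator is loxodromic.*

Suppose that every generator is trivial or parabolic. Since $H$ has a torus boundary, there is a nonzero homomorphism $\varphi\colon\Gamma\to\mathbb Z$. We first show that each relator has one of the following properties:

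* (a) all its letters lie in one maximal parabolic subgroup;
* (b) $\varphi$ vanishes on all its letters.

If (a) fails, the relator has the form $xyz$, where $x,y,z$ are parabolics with distinct fixed points. After conjugation,
$$x=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad u\ne0.$$
Since $\operatorname{tr}(xy)=2+2u=\pm2$, we have $u=-2$. So $\langle x,y\rangle$ is the thrice-punctured sphere group, and $x,y,z$ are the boundary curves of a proper $\pi_1$-injective map of a pair of pants.

By (F3), this map is homotopic to an embedding. The three boundary curves are then disjoint essential curves on the single boundary torus, so they have a common slope $\gamma$. Their oriented sum is null-homologous in $H$ and is an odd multiple of $[\gamma]$. Hence $\varphi(\gamma)=0$, and (b) holds.

Choose a generator $x_1$ with $\varphi(x_1)\ne0$. Let $P\cong\mathbb Z^2$ be the maximal parabolic subgroup containing it, and let $C=P\cap\ker\varphi\cong\mathbb Z$. With $P'$ a second copy of $P$, form the amalgam
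$$G=\Gamma*_CP'.$$
Send each generator that lies in $P$ to its copy in $P'$, and send every other generator to itself in the factor $\Gamma$.

This assignment respects the relators. A relator whose letters all lie in $P$ holds in $P'$. In any other relator, a letter lying in $P$ belongs to $C$: it is trivial in case (a), and it is killed by $\varphi$ in case (b). Such a relator therefore holds in the factor $\Gamma$.

We obtain a homomorphism $s\colon\Gamma\to G$. It is injective, because the natural map $G\to\Gamma$ is a left inverse. Through $s$, the group $\Gamma$ acts on the Bass–Serre tree of $G$ with cyclic or trivial edge stabilizers.

The element $s(x_1)$ fixes only the vertex $P'$, because $P'$ is abelian and $x_1\notin C$. Some generator does not lie in $P$, and its image does not fix that vertex. So there is no global fixed point. By (F4), $H$ contains an essential surface with cyclic or trivial fundamental group. This contradicts hyperbolicity and proves the Claim.

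The 0-handle and the 1-handle of a loxodromic generator form a solid torus. Hollow it out, as in [GMM, Lemma 3.3], leaving a collar $T\times I$. This gives a parent $M$ of $H$ with $\partial M=T\sqcup\partial H$. The remaining handles show that $\rho(M,T)\le\rho(H,\emptyset)$.

A loxodromic element commutes with no parabolic element, so $T$ is isolated. Apply Proposition 3.2. ∎

**Proof of Theorem C(ii).** The handle structure dual to a triangulation with $t$ tetrahedra has $t$ 0-handles and $2t$ 1-handles of valence 3. Cancelling $t-1$ of the 0-handles gives $\rho(H,\emptyset)\le t+1$. Apply Proposition 5.1. ∎

## 6. General bases

We now prove Theorem D. Dualize the given general based Mom-$n$ structure and apply Lemma 2.2. We obtain a reduced structure $\Delta$ on some $(H,B)$ such that:

* $B$ and $B^*$ are nonempty;
* there are $p$ 1-handles, all of valence 3, and $p$ 2-handles, where $1\le p\le n$;
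* each lake is a disc or a collar of one component of $\partial\Sigma$.

In particular, $\rho(\Delta)=\rho(\Delta^*)=p$. We shall prove
$$\mu(H)\le2p-1,\qquad\text{and}\qquad\mu(H)\le2p-2\ \text{ if }p\ge4.\tag{4}$$
This implies Theorem D, since $2p-1\le p+2$ for $p\le3$.

Collapse each boundary circle of $B$ to a point, called a *pole*. The islands and bridges form a cellular cubic graph on the resulting closed surface. Let $D$ be the dual triangulation, in which loops and multiple edges are allowed. Its vertices are the lakes, its edges are the bridges, and its $2p$ triangles are the islands. We regard the poles as vertices.

A component $A$ of $B$ carries $2V_A$ triangles, where $V_A\ge1$ and $\sum_AV_A=p$. If $A$ is an annulus, it becomes a sphere with $V_A+2$ vertices, two of which are poles.

Collapse the handles to their cores and $B\times I$ to $B\times1$. This gives a spine $X$ of $H$ which is simple away from $\partial B\times 1$. Its $2p$ true vertices are the islands.

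### Case 1: $B$ consists of tori

Since $B^*\neq\emptyset$, the manifold $H$ has at least two cusps. The spine $X$ is special. Its dual ideal triangulation has $2p$ tetrahedra, each with exactly one vertex on $B$. For a component $T$ of $B$, inequality (2) and Lemma 2.3 give
$$\mu(H)\le2p-V_T.$$

It remains to show that $p\le3$ if every $V_T$ equals 1. In that case there are $p$ tori, each with two islands, and every bridge joins the two different islands of its torus. The 1-handles join the tori in a single cycle of length $p$. Each 2-handle runs around this cycle without reversing direction, so it has valence at least $p$. The total valence of the $p$ 2-handles is $3p$, so $p\le3$. This proves (4).

### Case 2: $B$ contains an annulus and $H$ has at least two cusps

At least two triangles of $D$ meet the two poles of that annulus. Otherwise one triangle would contain both poles. Each of its three sides would end at a pole, so these sides would be paired among themselves, which is impossible.

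Collapse the lakes adjacent to $\partial B$ from their free boundaries. This turns $X$ into an almost simple spine with at most $2p-2$ true vertices. By (F2) and Theorem C(i),
$$\mu(H)\le c(H)-1\le2p-3.$$

### Case 3: $H$ has one cusp

Now $B$ consists of $m\ge1$ annuli. An edge path of length $d$ between the poles of an annulus $A$, without repeated vertices, gives a spanning arc of $A$ that crosses $d$ bridges. As in [GMM, Lemma 4.5], the vertical disc over this arc decomposes $A\times I$ into a 0-handle and a 1-handle of valence $d$.

We can always take $d\le V_A+1$. Doing this in every annulus gives
$$\rho(H,\emptyset)\le p+\sum_A(V_A-1)=2p-m.$$
If $p\ge2$, Proposition 5.1 gives $\mu(H)\le2p-1$, and it gives $\mu(H)\le2p-2$ when $m\ge2$. The case $p=1$ cannot occur: the collapse in Case 2 would give a spine without true vertices, contrary to (F2).

The following lemma, together with Proposition 5.1, completes the proof of (4).

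**Lemma 6.1.** *If $H$ has one cusp, $m=1$ and $p\ge3$, then $\rho(H,\emptyset)\le2p-2$.*

*Proof.* The dual base $B^*$ is also an annulus. Applying the construction of $D$ to $\Delta^*$ gives a second cell decomposition $D^*$ of a sphere. It has the same $p+2$ vertices and the same poles as $D$. Its faces are polygons, and its edges are the arcs of $\alpha\setminus\beta$.

The two decompositions are related as follows. Each 1-handle identifies two distinct triangles of $D$ by an orientation-reversing map. Each pair of identified corners, at vertices $u$ and $v$, is an edge $uv$ of $D^*$. At every vertex, the cyclic order of the edge ends of $D^*$ is the cyclic order of the corners of $D$.

Suppose that $\rho(H,\emptyset)>2p-2$.

**Step 1: the shape of $D$ and $D^*$.** A path of length at most $p$ between the poles, in either decomposition, would give $\rho(H,\emptyset)\le p+(p-2)$. So the distance between the poles is $p+1$ in both.

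In either decomposition, order the vertices $w_0,\dots,w_{p+1}$ by distance from a pole. The two orders may differ. Edges join only equal or consecutive vertices.

The vertices of each face also lie in some $\{w_i,w_{i+1}\}$. For triangles this is clear. If it failed for a face of $D^*$, we could split the corresponding 1-handle of $\Delta^*$ along a diagonal, by move 3. This would shorten the distance between the poles without changing $\rho$.

For $1\le i\le p$, consider the union of the faces that have a vertex $w_j$ with $j<i$. Its mod 2 boundary consists of loops at $w_i$ and separates the poles. So one of these loops separates the poles, and hence separates $w_0,\dots,w_{i-1}$ from $w_{i+1},\dots,w_{p+1}$. In particular:

> $(\ast)$ In both $D$ and $D^*$, each vertex other than a pole has exactly two neighbours apart from itself, and it carries a loop that separates them.

Label the vertices $0,\dots,p+1$ using the order from $D$. The loops cut $D$ into two discs with one triangle each and $p-1$ annuli with two triangles each. Thus the triangles of $D$ are
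$$L_i=(i-1,i,i),\qquad R_i=(i,i,i+1),\qquad1\le i\le p.$$
The triangles $L_i$ and $R_i$ share the loop at $i$. The triangles $R_i$ and $L_{i+1}$ share two edges from $i$ to $i+1$.

**Step 2: the pairing of the triangles.** Say that a 1-handle *fixes* a corner if it identifies that corner with a corner at the same vertex. Fixed pairs of corners are exactly the loops of $D^*$.

No 1-handle identifies the two sides of one edge of $D$, since the corresponding bridge would close up to a 2-handle of valence 1. We deduce that no 1-handle has two fixed pairs.

* If both pairs were at $i$, the handle would join $L_i$ to $R_i$ and identify the two sides of their common loop.
* If the pairs were at $i$ and $i+1$, the handle would join $R_i$ to $L_{i+1}$. It would carry an edge from $i$ to $i+1$ to such an edge, preserving direction. Each of these triangles lies to the left of one of the two edges and to the right of the other. Since the identification reverses orientation, it would carry that edge to itself.

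By $(\ast)$, $D^*$ has a loop at each of $1,\dots,p$, and there are only $p$ 1-handles. So there is exactly one loop at each $i$. We may name the 1-handles $h_1,\dots,h_p$ so that $h_i$ has one fixed pair, at $i$.

Both triangles of $h_i$ meet the vertex $i$. So $L_1$ belongs to $h_1$, and each of $R_i,L_{i+1}$ belongs to $h_i$ or $h_{i+1}$. By induction on $i$, the handle $h_i$ joins a *lower* triangle, $R_{i-1}$ or $L_i$, to an *upper* triangle, $R_i$ or $L_{i+1}$.

**Step 3: for $i\ge2$, the lower triangle of $h_i$ is $R_{i-1}$.** Suppose it is $L_i$. Then $R_{i-1}$ is the upper triangle of $h_{i-1}$. Its corner at $i$ is therefore identified with a corner at $i-1$ or $i-2$.

One of the two corners of $L_i$ at $i$ is fixed. The other is not, so it is identified with a corner at $i+1$.

Around the vertex $i$, the corner of $R_{i-1}$ lies directly between the two corners of $L_i$. So two consecutive edge ends of $D^*$ at $i$ belong to non-loop edges that lead to different neighbours. Consecutive non-loop edges lie on the same side of the loop at $i$. This contradicts $(\ast)$.

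**Step 4: the contradiction.** By Step 3, $R_1$ belongs to $h_2$. Hence $h_1$ joins $L_1=(0,1,1)$ to $L_2=(1,2,2)$, fixing a corner at 1. Its other two pairs of corners give edges of $D^*$ from 2 to 0 and from 2 to 1.

Since $p\ge3$, the handle $h_3$ exists. Its lower triangle is $R_2=(2,2,3)$, whose corner at 3 is fixed. Its upper triangle has a corner at 4, which must be identified with a corner at 2.

So the vertex 2 has the three neighbours $0,1,4$ in $D^*$, contradicting $(\ast)$. ∎

This completes the proof of Theorem D.

**Proof of Theorem A.** Apply Theorem 1.1(b). In the first alternative, Lemma 2.3 gives $\mu(N)\le n$.

In the second, (F1) shows that $N$ has a hyperbolic parent $H$ with a general based Mom-$k$ structure, where $k\le n-2$. By Theorem D,
$$\mu(N)\le\mu(H)\le\max\{k+2,\,2k-2\}\le\max\{n,\,2n-6\}.\qquad∎$$
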